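\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{definition}{Definition}

\title[Marcinkiewicz-Zygmund constants]{Marcinkiewicz-Zygmund constants near the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A separated family of points on the circle with more than the critical density satisfies the Marcinkiewicz-Zygmund inequalities. We find the exact order of the constant in this theorem, jointly in the excess of density and in the separation, for every $0<p\le\infty$ and every bound on the local deficit of points. In the converse direction we determine, for $1<p<\infty$ and up to a bounded error, the best coefficient of the logarithmic term in the necessary density condition.
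\end{abstract}
\maketitle

\section{Introduction}

Let $\PP_n$ be the space of holomorphic polynomials of degree at most $n$. For a finite set $Z\subset\T$ and $0<p\le\infty$, let $K_p(Z,n)$ be the least $K$ such that
\[
\|q\|_{L^p(\T)}\le K\Bigl(\frac1n\sum_{z\in Z}|q(z)|^p\Bigr)^{1/p},\qquad q\in\PP_n,
\]
with a maximum on the right if $p=\infty$. The classical theorem of Marcinkiewicz and Zygmund \cite[Chapter X]{Zy} says that $K_p(Z,n)$ stays bounded when $1<p<\infty$ and $Z$ consists of the roots of unity of order $n+1$.

A family $\ZZ=\{\ZZ(n)\}$ is separated if the points of $\ZZ(n)$ are at least $c/n$ apart. The opposite inequality is then automatic, and $\ZZ$ is called a M-Z family when $K_p(\ZZ(n),n)$ is bounded. The main theorem of Ortega-Cerd\`a and Saludes \cite{OS} is stated in terms of the density
\[
D^-(\ZZ)=\liminf_{R\to\infty}\,\liminf_{n\to\infty}\,\min_{|I|=R/n}\frac{\#(\ZZ(n)\cap I)}{R},
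\]
where $I$ runs over arcs. For $1\le p\le\infty$, a separated family is M-Z if $D^->1/2\pi$, and only if $D^-\ge1/2\pi$. The theorem does not say how large the constant is. Our purpose is to give its sharp quantitative form, and we first name the parameters in its hypothesis.

\begin{definition}
Let $N$ be a positive integer, $b\ge1$ and $\delta>0$. The class $\CC(N,b,\delta)$ consists of the sets $Z\subset\T$ with $\#Z\ge N$ such that
\begin{itemize}
\item every arc of length $2\pi R/N$, $0<R\le N$, contains at least $R-b$ points of $Z$;
\item the arc distance between different points of $Z$ is at least $2\pi\delta/N$.
\end{itemize}
For a degree $n<N$ we write $L=N/(N-n)$.
\end{definition}

Thus $1/L$ is the relative excess of density and $b$ bounds the local deficit. The value $b=1$ means that no gap is longer than $2\pi/N$. A separated family has $D^->1/2\pi$ exactly when, for some $\varepsilon,b,\delta>0$, we have $\ZZ(n)\in\CC(\lceil(1+\varepsilon)n\rceil,b,\delta)$ for all large $n$.

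For $b=1$ there are two well-known estimates. The first is $K_\infty\lesssim L$, which goes back to Bernstein and Beurling (see \cite{Be}). The second is Gr\"ochenig's bound $K_2\lesssim L$ \cite{Gr}. A standard example shows that neither can be improved without using the separation.

\begin{example}
Let $n<N\le2n$, and let $Z$ be formed by the $n$-th roots of unity and their rotations by the angle $2\pi/N$. No gap exceeds $2\pi/N$. Since $|z^n-1|\le2\pi/L$ on $Z$, we have $K_p(Z,n)\gtrsim L$. Here $\delta$ is of order $1/L$.
\end{example}

To describe the general answer, put
\[
a=b-1,\qquad \alpha=a+\frac1p,\qquad Q(r)=r^{2a}\,\bigl\|(j^{-a})_{1\le j\le r}\bigr\|_{\ell^p},
\]
\[
D(L,\delta)=\begin{cases}
\delta^{-\lfloor b\rfloor}(\log L)^{-\alpha},& b\notin\Z,\\[4pt]
\displaystyle \delta^{-a}\max_{1/L\le s\le1/\log L}\frac{s^\alpha}{s+\delta},& b\in\Z.
\end{cases}
\]
Our main result, Theorem~\ref{main}, states that for all $0<p\le\infty$, $b\ge1$, $0<\delta\le1/4$ and $L\ge L_0(p,b)$,
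\begin{equation}\label{Phi}
\sup_{Z\in\CC(N,b,\delta)}K_p(Z,n)\simeq\Phi(L,\delta):=\log L+Q(L)D(L,\delta),
\end{equation}
with constants that depend only on $p$ and $b$. For a fixed separation this is
\[
\Phi\simeq\begin{cases}
\log L,& a=1/p=0,\\
(L/\log L)^{a+1/p},& a<1/p,\\
L^{2a}(\log L)^{-a},& a=1/p>0,\\
L^{2a}(\log L)^{-a-1/p},& a>1/p.
\end{cases}
\]
For instance, when $b=1$ the worst $L^2$ constant passes from order $L$ at $\delta\le1/L$ to order $\sqrt{L/\log L}$ at fixed $\delta$. The worst $L^\infty$ constant has order $\log L+\min(L,1/\delta)$. Corollary~\ref{window} shows that, for fixed $\delta$, the same orders hold when the points are only counted in windows of a fixed size, as in the definition of $D^-$. The upper bounds also hold in the Paley-Wiener spaces (Theorem~\ref{line}).

Apart from the two gap estimates, the closest earlier work is that of Olevskii and Ulanovskii \cite{OU1,OU2}. They proved that the $L^\infty$ sampling constant of any set grows at least logarithmically as its density tends to the critical one, and that this rate is attained. Their theorem concerns the best sets of a given density, whereas \eqref{Phi} concerns what a density hypothesis guarantees. Sets with exactly $n+1$ points were described by Chui and Zhong \cite{CZ}. Perturbations of the roots of unity, where the counting function is controlled from both sides, are studied in \cite{MS,AT,CLZ}. Powers of $\delta$ governed by the size of clusters are familiar in the dual problem of interpolation \cite{BDGY}. For other quantitative sampling inequalities see \cite{Ga}.

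The passage from the circle to the line is taken from \cite{OS}. The use of spare density to insert a decaying multiplier is Beurling's \cite{Be}. The main point of our argument is the choice of the nodes: we recover the value at $x$ by interpolation on a random subsequence, which depends on $x$ and is pulled towards it. The randomness produces the negative powers of $\log L$.

The next section contains some lemmas and the proof of \eqref{Phi}. In the last section we sharpen the necessary condition. Theorem~\ref{converse} shows that the deficit allowed by the bound $K_p\le K$ on an arc of length $2\pi R/n$ is $(\frac2{\pi^2}\log K+O(1))\log R$ for large $R$.

\section{Metric conditions}

Unless otherwise stated, constants depend only on $p$ and $b$. We write $B=\lfloor b\rfloor$, and in sums over the integers we read $1/0$ as $0$. We fix the Fourier transform $\omega$ of a smooth function supported in $[-\pi/2,\pi/2]$, with $\omega(0)=1$. We shall use the Plancherel-P\'olya estimates \cite{Le}: an entire function of exponential type at most $\sigma\le\pi$ that is in $L^p$ on a horizontal line is $O(e^{\sigma|\im z|})$, and its $L^p$ norms on $\R$ and $\R+i$ are comparable.

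The first two lemmas are classical in substance. We prove them in the form that we need.

\begin{lemma}\label{product}
Let $\gamma_i=i+d_i$, $i\in\Z$, be distinct real numbers with $|d_i|\le A$, and put
\[
U(k)=\sum_i d_i\Bigl(\frac1{i-k}-\frac1i\Bigr),\qquad
\Pi_k=\prod_{i\ne k}\min(1,|\gamma_i-\gamma_k|).
\]
The entire function $S(z)=\sin\pi z\prod_i\frac{\gamma_i-z}{i-z}e^{-d_i/i}$ satisfies
\begin{equation}\label{S}
|S(z)|\simeq e^{U(k)}\prod_i\min(1,|z-\gamma_i|),\qquad k\in\Z,\quad|z-k|\le A+1.
\end{equation}
If $L\ge1$ and $f$ is bounded on $\R$ and of type at most $\pi(1-1/L)$, then for real $|x|\le A+1$ and any $\nu>0$,
\begin{equation}\label{lagrange}
|f(x)|\lesssim\sum_k\Bigl(1+\frac{|k|}L\Bigr)^{-\nu}\frac{e^{-U(k)}|f(\gamma_k)|}{(1+|k|)\,\Pi_k}.
\end{equation}
The constants depend only on $A$ and $\nu$.
\end{lemma}

\begin{proof}
Let $|z-k|\le A+1$. For $|i-k|>4A+4$ we have
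\[
\log|1+d_i/(i-z)|=d_i/(i-k)+O(|i-k|^{-2}).
\]
The quotient of $\sin\pi z$ by the remaining factors $i-z$ has modulus $\simeq1$. This gives \eqref{S}. The same expansion, with $i-z$ in place of $i-k$, shows that $|S(z)|\gtrsim(2+|z|)^{-C}e^{\pi|\im z|}$ at any fixed positive distance from the zeros. We may therefore integrate $f(z)\omega((z-x)/L)/((z-x)S(z))$ over large squares that keep away from the zeros, and obtain
\[
f(x)=\sum_k f(\gamma_k)\,\omega\Bigl(\frac{\gamma_k-x}L\Bigr)\frac{S(x)}{S'(\gamma_k)(x-\gamma_k)}.
\]
Now \eqref{lagrange} follows from \eqref{S}, since $U(0)=0$.
\end{proof}

Let $\kappa(t)=t/(1+t^2)$.

\begin{lemma}\label{herglotz}
Let $\psi:\R\to[0,1]$ have compact support and integral $m$, and let
\[
h_\psi(x)=\exp\int\psi(t)\kappa(t-x)\,dt .
\]
Then $\log h_\psi$ is Lipschitz with an absolute constant. Moreover:
\begin{itemize}
\item[(a)] $|\{h_\psi>\tau\}|\lesssim m/\tau$ for $\tau\ge2$.
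\item[(b)] If for every $x$ in a measurable set $X$ both $\psi$ and $1-\psi$ have integral at least $c$ over $[x-C,x+C]$, then $\int_Xh_\psi\lesssim m$, with a constant depending on $c$ and $C$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim holds because $\kappa'\in L^1$. The function $H(z)=\exp\int\psi(t)(t-z)^{-1}dt$ has argument in $[0,\pi]$ in the upper half plane, and $H(z)=1-m/z+O(z^{-2})$ at infinity. Hence $H-1$ is the Cauchy transform of a positive measure of mass $m$. Since $h_\psi(x)=|H(x+i)|$, (a) is Kolmogorov's weak type inequality. For $x\in X$ the argument of $H(x+i)$ stays away from $0$ and $\pi$, so $h_\psi(x)\lesssim\im H(x+i)$. The last function has integral $\pi m$.
\end{proof}

The next lemma is the source of the logarithmic gain.

\begin{lemma}\label{random}
Let $\alpha>0$, $\eta=\min(\frac12,\frac1{2\alpha})$ and $\vartheta>0$. Let $Y_1,Y_2,\ldots$ be nonnegative random variables with $\E Y_j^\eta\le\vartheta$. Assume that for every outcome $\#\{j:Y_j>\tau\}\le C/\tau$ for all $\tau>0$. Then, with a constant depending only on $\alpha$ and $C$,
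\[
\E\Bigl(\sum_jj^{-\alpha}Y_j\Bigr)^\eta\lesssim\vartheta^{\alpha\eta}.
\]
\end{lemma}

\begin{proof}
Put $\beta=\alpha\eta\le1/2$. The terms with $j\le1/\vartheta$ contribute at most $\vartheta\sum_{j\le1/\vartheta}j^{-\beta}\lesssim\vartheta^\beta$. Define $q>1$ by $\beta\eta+(1-\beta)q=1$. Then $\sum Y_j^q\lesssim1$, and H\"older's inequality gives
\[
\sum_{j>1/\vartheta}j^{-\alpha}Y_j\lesssim\Bigl(\sum_{j>1/\vartheta}j^{-1/\eta}Y_j^\eta\Bigr)^\beta .
\]
The inner sum has expectation $\lesssim\vartheta^{1/\eta}$. Jensen's inequality finishes the proof.
\end{proof}

On the line, the counting hypothesis becomes
\begin{equation}\label{count}
\#(\Lambda\cap I)\ge|I|-b\quad\text{for every bounded interval }I.
\end{equation}

\begin{lemma}\label{minimal}
A locally finite set satisfying \eqref{count} has a subset satisfying \eqref{count} in which any $B+2$ points have diameter greater than $B+1-b$.
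\end{lemma}

\begin{proof}
It is enough to consider open intervals in \eqref{count}. Go through the points in some order and delete each one whose removal preserves \eqref{count}. By local finiteness the final set $\Lambda$ satisfies \eqref{count}. Each of its points lies in an open interval $I$ with $\Delta(I):=|I|-\#(\Lambda\cap I)>b-1$.

Suppose that $B+2$ of its points span a closed interval $T$ of length $w\le B+1-b\le1$. Take the interval $I$ that belongs to an intermediate point. According as $I\setminus T$ has $0$, $1$ or $2$ components, $I\cap T$ contains at least $1$, $2$ or $B+2$ points. Thus $\Delta(I)$ is at most $w-1$, $b+w-2$ or $2b+w-B-2$. None of these numbers exceeds $b-1$, a contradiction.
\end{proof}

We can now prove the upper estimate for entire functions.

\begin{theorem}\label{line}
Let $0<p\le\infty$, $b\ge1$, $0<\delta\le1/4$ and $L\ge3$. If $\Lambda\subset\R$ is $\delta$-separated and satisfies \eqref{count}, then
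\[
\|f\|_{L^p(\R)}\lesssim\Phi(L,\delta)\,\|f\|_{\ell^p(\Lambda)}
\]
for every entire $f\in L^p(\R)$ of exponential type at most $\pi(1-1/L)$.
\end{theorem}

\begin{proof}
\emph{Step 1. Preparation of the sequence.}
When $b=1$ we may assume that $\delta\ge1/(8L)$. Otherwise, take a maximal $1/(4L)$-separated subset. Its gaps are at most $1+1/(2L)$, so after a dilation it satisfies the hypotheses with parameters $2L$ and $1/(8L)$. Moreover $\Phi(2L,1/(8L))\lesssim\Phi(L,\delta)$.

We replace $\Lambda$ by the subset given by Lemma~\ref{minimal}. It has a bounded number of points in each unit interval. Write it as an increasing sequence $(\lambda_j)$. By \eqref{count}, $\lambda_k-\lambda_j\le k-j+a$ for $j<k$. Hence the numbers $\mu_k=\inf_{j\le k}(\lambda_j+k-j)$ satisfy
\begin{equation}\label{mu}
\lambda_k-a\le\mu_k\le\lambda_k,\qquad\mu_k=\min(\mu_{k-1}+1,\lambda_k).
\end{equation}
We call the intervals $(\mu_{j-1},\mu_j]$ \emph{cells}. Their lengths lie in $(0,1]$, and a unit interval meets a bounded number of them. For $t\in(\mu_{j-1},\mu_j]$ define
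\[
\lambda(t)=\lambda_j,\qquad y(t)=\mu_j-t\in[0,1),\qquad e(t)=\lambda_j-\mu_j\in[0,a].
\]
Then $\lambda(t)=t+y(t)+e(t)$. By \eqref{mu}, \emph{a cell on which $e>0$ has length exactly $1$}. We also set
\[
W(x)=\exp\Bigl(-\int e(t)\bigl(\kappa(t-x)-\kappa(t)\bigr)dt\Bigr).
\]
The function $\log W$ is Lipschitz. Only quotients of values of $W$ will occur, and they do not depend on the choice of the origin.

\smallskip
\emph{Step 2. A random subsequence.}
Fix $x\in\R$. There is a constant $c_0\in(0,1/4]$, depending only on $b$, such that some cell of length at least $c_0$ has its right end within distance $2$ of $x$. Until Step 6 we take this end as the origin.

The letter $r$ will run over $1,2,4,\ldots$. Put $g_0=0$ and $g_i=\min(1,(r/L)^{1/4})$ for $r\le i<2r$. Let $\theta$ be uniformly distributed in $(0,1)$, and define
\[
t_i=i-1+\theta g_i\quad(i\ge1),\qquad t_i=i-\theta g_{|i|}\quad(i\le0),\qquad\gamma_i=\lambda(t_i).
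\]
We have $t_{i+1}-t_i\ge1$ for $i\ne0$. Also $t_1>0$, while $t_0=0$ is the right end of a cell. So the $t_i$ lie in different cells, and $\Gamma=(\gamma_i)$ is a strictly increasing subsequence of $\Lambda$. Put $u_i=1-y(t_i)$ for $i\ge1$ and $u_i=y(t_i)$ for $i\le0$. Then $u_i\in[0,1]$ and
\begin{equation}\label{d}
d_i:=\gamma_i-i=e(t_i)+\operatorname{sgn}(i)\,\theta g_{|i|}-\operatorname{sgn}(i)\,u_i .
\end{equation}
Lemma~\ref{product} applies with $A=b$.

\smallskip
\emph{Step 3. The size of $U$.}
Write $U=U_1+U_2+U_3$ according to the three terms of \eqref{d}.

If a cell of length $1$ contains $t_i$, the integral of $\kappa(t-k)$ over it is $1/(i-k)+O((1+|i-k|)^{-2})$. A cell of length $1$ can miss all the $t_i$ only where $g$ jumps, that is, within a bounded distance of a point $\pm r$. Since $\sum_r(1+|k\pm r|)^{-1}\lesssim1$, we get
\[
e^{-U_1(k)}\simeq W(k)/W(x).
\]

For the second term, telescoping gives
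\[
\sum_{i\ge r}\Bigl(\frac1{i-k}+\frac1{i+k}-\frac2i\Bigr)\ge-2-2\log\Bigl(1+\frac{|k|}r\Bigr),
\]
and $1+|k|/r\le(1+|k|/L)(1+L/r)$. The sequence $g$ jumps only at the points $r<2L$. Its jump at $r$ lies between $0$ and $(r/L)^{1/4}$, and the jumps add up to $1$. Therefore $e^{-U_2(k)}\lesssim(1+|k|/L)^2$.

For the third term we divide the indices into blocks $\BB=\{k:r\le\sigma k<2r\}$, $\sigma=\pm1$. If $k\in\BB$, then
\[
-U_3(k)=\sum_{i\ge1}u_{\sigma i}\Bigl(\frac1{i-|k|}-\frac1i\Bigr)+\sum_{i\ge1}u_{-\sigma i}\Bigl(\frac1{i+|k|}-\frac1i\Bigr).
\]
The second sum is not positive, so
\[
-U_3(k)\le-\sum_{1\le i\le r/2}\frac{u_{\sigma i}}i+\sum_{r/2<i\le4r}\frac{u_{\sigma i}}{i-|k|}+C .
\]
Let $\psi$ equal $u_{\sigma i}$ on $[i-\frac12,i+\frac12)$ for $r/2<i\le4r$, and $0$ elsewhere. Define
\[
m_\BB=\int\psi\le4r,\qquad Y_k=\frac{h_\psi(|k|)}r,\qquad A_\BB=\exp\Bigl(-\sum_{1\le i\le r/2}\frac{u_{\sigma i}}i\Bigr)\le1 .
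\]
Then $e^{-U_3(k)}\lesssim rA_\BB Y_k$. We add the index $0$ to the block $\{1\}$, with $Y_0=1$.

\smallskip
\emph{Step 4. The distribution of $Y$ and $W$.}
Fix a block and put $\rho=(1+L/r)^{1/2}$. We claim that for any fixed $\eta>0$,
\begin{equation}\label{Y}
\#\{k\in\BB:Y_k>\tau\}\lesssim1/\tau\quad(\tau>0),\qquad\E Y_k^\eta\lesssim\rho/\log L .
\end{equation}
The first bound is trivial for $\tau\lesssim1/r$ and follows from Lemma~\ref{herglotz}(a) otherwise. In particular $Y_k\lesssim1$.

For the second bound, the definition of $u_i$ gives, for both signs of $k$,
\[
Y_k\lesssim\exp\Bigl(-\sum_{1\le j<r/2}\frac{1-y(t_{k-j})}j\Bigr).
\]
Each $t_{k-j}$ is uniformly distributed on an interval of length between $c\rho^{-1/2}$ and $1$. The set $\{1-y\le s\}$ has measure at most $s$ in each cell. So $1-y(t_{k-j})\le s$ has probability $\lesssim\rho^{1/2}s$. If $r\ge4$ and $H=\sum_{j<r/2}1/j$, the convexity of the exponential yields
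\[
\E Y_k^\eta\lesssim\max_j\E\,e^{-\eta H(1-y(t_{k-j}))}\lesssim\frac{\rho^{1/2}}{\log2r}\lesssim\frac\rho{\log L}.
\]
For $r<4$ the bound is trivial. This proves \eqref{Y}.

Let $I$ be the dyadic interval of length $r$ that contains $x$ in the original coordinates. Let $J$ be the concentric interval of length $Cr$, with $C$ so large that $J$ contains $[k-b,k+b]$ for all $k\in\BB$. The part of $\log W$ that comes from $t\notin3J$ has bounded oscillation on $J$, and $\int_{3J}\kappa(t-\cdot)\,dt$ is bounded on $J$. So, if $a>0$, there is a number $W_J$ depending only on $J$ such that on $J$
\begin{equation}\label{W}
(W_J/W)^{1/a}\simeq h_{(e/a)\mathbf 1_{3J}},\qquad(W/W_J)^{1/a}\simeq h_{(1-e/a)\mathbf 1_{3J}} .
\end{equation}
If $a=0$ we have $W=1$ and we take $W_J=1$. Put
\[
F_J=\|f\|_{\ell^p(\Lambda\cap J)},\qquad c_k=\frac{W(k)}{W_J}\max_{\lambda\in\Lambda,\ |\lambda-k|\le b}|f(\lambda)| .
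\]
These numbers do not depend on $\theta$. By Lemma~\ref{herglotz}(a), the $j$-th largest value of $W(k)/W_J$ on $\BB$ is $\lesssim(r/j)^a$. The same holds for $W_J/W$ on the unit subintervals of $I$. If $c_j^*$ is the decreasing rearrangement of $(c_k)_{k\in\BB}$, it follows that
\begin{equation}\label{c}
c_j^*\lesssim r^aF_J\,j^{-\alpha},\qquad r^a\|W_J/W\|_{L^p(I)}\lesssim Q(r).
\end{equation}
Finally, \eqref{lagrange} and Step 3 give, for every $\theta$ and any fixed $\nu$,
\begin{equation}\label{pointwise}
|f(x)|\lesssim\sum_\BB\Bigl(1+\frac rL\Bigr)^{-\nu}A_\BB\frac{W_J}{W(x)}X_\BB,\qquad X_\BB=\sum_{k\in\BB}\frac{c_kY_k}{\Pi_k}.
\end{equation}

\smallskip
\emph{Step 5. Clusters.}
We show that if $\alpha>0$ and $\eta$ is as in Lemma~\ref{random}, then
\begin{equation}\label{X}
(\E X_\BB^\eta)^{1/\eta}\lesssim\rho^\alpha D(L,\delta)\,r^aF_J .
\end{equation}
Lemma~\ref{minimal} gives $\Pi_k\gtrsim\delta^B$. For $b\notin\Z$, \eqref{X} now follows from \eqref{Y}, \eqref{c} and Lemma~\ref{random}.

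Let $b$ be an integer; for the moment we allow $\alpha=0$. A \emph{cluster} is a set $T=\{\lambda_j,\ldots,\lambda_{j+b}\}$ of diameter $w_T<c_0$. Let $\Omega_{k,T}$ be the event $\gamma_k\in T\subset\Gamma$. By Lemma~\ref{minimal}, at most $b$ other points of $\Lambda$ lie within $c_0/2$ of $\gamma_k$. Hence $\Pi_k\gtrsim\delta^aw_T$ on $\Omega_{k,T}$, and $\Pi_k\gtrsim\delta^a$ if none of these events occurs. Thus
\begin{equation}\label{split}
\delta^aX_\BB\lesssim\sum_{k\in\BB}c_kY_k+\sum_{k,T}\frac{c_k}{w_T}Y_k\mathbf 1_{\Omega_{k,T}} .
\end{equation}
Here and below we sum over the pairs with $k\in\BB$ and $\Omega_{k,T}\ne\emptyset$. Each $k$ belongs to a bounded number of them. We need three estimates:
\begin{equation}\label{three}
\mathbb P(\Omega_{k,T})\lesssim\rho\,w_T,\qquad
\sum_{k,T}Y_k\mathbf 1_{\Omega_{k,T}}\lesssim\frac{m_\BB}r+\mathbf 1_{\{r\le2b\}},\qquad
\|(c_k)_{k,T}\|_{\ell^{1/\alpha}}\lesssim r^aF_J .
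\end{equation}

By \eqref{mu}, $\mu_{j+a}\ge\lambda_j$ and $\mu_{j+b}\le\lambda_{j+b}$. So the cell of the last point of $T$ has length at most $w_T$. On $\Omega_{k,T}$ this cell contains some $t_i$ with $|i-k|\lesssim1$. We have $i\ne0$, because the cell of $t_0$ has length at least $c_0$. Since $g_{|i|}\gtrsim\rho^{-1/2}$, the first estimate follows.

The other two are clear for $r\le2b$. If $r>2b$, then on $\Omega_{k,T}$ we have $T=\{\gamma_i,\ldots,\gamma_{i+b}\}$, where the indices have the same sign and moduli in $(r/2,4r]$. Therefore $t_{i+b}-t_i\ge b$, and
\[
\tfrac14\ge w_T\ge\bigl(1-y(t_i)\bigr)+\bigl(a-e(t_i)\bigr)+y(t_{i+b})+e(t_{i+b}).
\]
All four terms are nonnegative. So $|u_i-u_{i+b}|\ge1/2$, and Lemma~\ref{herglotz}(b) gives the second estimate.

The third estimate is immediate if $a=0$. If $a\ge1$, then $e\ge a-1/4$ on the cell of $t_i$, which has length $1$. On the other hand $e(t)\le\gamma_{i+b}-t\le1/2$ on $[t_{i+b}-\frac14,t_{i+b}]$. By \eqref{W} and Lemma~\ref{herglotz}(b), $\sum_{k,T}(W(k)/W_J)^{1/a}\lesssim r$. H\"older's inequality completes the proof of \eqref{three}.

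Now let $\alpha>0$. The first sum in \eqref{split} is handled by Lemma~\ref{random}, since $\delta^{-a}(\log L)^{-\alpha}\lesssim D(L,\delta)$. The second is at most a constant times
\[
V=\Bigl(\sum_{k,T}(c_k/w_T)^{1/\alpha}\,Y_k^\eta\,\mathbf 1_{\Omega_{k,T}}\Bigr)^\alpha .
\]
For $\alpha\ge1$ this is the inclusion $\ell^{1/\alpha}\subset\ell^1$. For $\alpha<1$ it is H\"older's inequality with the weights $Y_k\mathbf 1_{\Omega_{k,T}}$, whose sum is bounded. In both cases we also use $Y_k\lesssim1$. By \eqref{Y} and \eqref{three}, $\E(Y_k^\eta\mathbf 1_{\Omega_{k,T}})\lesssim\rho\min(w_T,1/\log L)$. Since $\alpha\eta\le1$, Jensen's inequality gives
\[
(\E V^\eta)^{1/\eta}\lesssim\rho^\alpha r^aF_J\sup_{w\ge\delta}\frac{\min(w,1/\log L)^\alpha}{w}.
\]
Either $\alpha\ge1$, or $b=1$ and $\delta\ge1/(8L)$. In both cases the values $w<1/L$ affect the supremum only by a constant factor. So the supremum is $\lesssim\delta^aD(L,\delta)$, and \eqref{X} is proved.

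\smallskip
\emph{Step 6. Summation.}
Let $\alpha>0$. Raise \eqref{pointwise} to the power $\eta$ and take expectations:
\[
|f(x)|^\eta\lesssim\sum_r\Bigl[\Bigl(1+\frac rL\Bigr)^{-\nu}\Bigl(1+\frac Lr\Bigr)^{\alpha/2}D(L,\delta)\,r^aF_J\frac{W_J}{W(x)}\Bigr]^\eta .
\]
For fixed $r$ the intervals $J$ have bounded overlap. By \eqref{c}, the function $x\mapsto r^aF_JW_J/W(x)$ has $L^p(\R)$ norm $\lesssim Q(r)\|f\|_{\ell^p(\Lambda)}$. We have $Q(r)\lesssim(r/L)^\alpha Q(L)$ for $r\le L$, and $Q(r)\lesssim(r/L)^{a+\alpha}Q(L)$ for $r\ge L$. If $\nu>a+\alpha$, the norms of the brackets therefore decay geometrically on both sides of $r=L$. Summing their powers of order $\min(p,\eta)$, we get $\|f\|_p\lesssim Q(L)D(L,\delta)\|f\|_{\ell^p(\Lambda)}$.

There remains the case $\alpha=0$, that is, $b=1$ and $p=\infty$. Let $|f|\le1$ on $\Lambda$ and fix any $\theta$. Lemma~\ref{herglotz}(a) gives $\sum_{k\in\BB}Y_k\lesssim1+(m_\BB/r)\log2r$. By \eqref{split} and \eqref{three},
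\[
X_\BB\lesssim1+\frac{m_\BB}r\Bigl(\log2r+\frac1\delta\Bigr)+\frac1\delta\mathbf 1_{\{r\le2\}} .
\]
Moreover
\[
\sum_\BB A_\BB\frac{m_\BB}r\lesssim\sum_{\sigma=\pm1}\sum_{i\ge1}\frac{u_{\sigma i}}i\exp\Bigl(-\sum_{j=1}^i\frac{u_{\sigma j}}j\Bigr)\le2\int_0^\infty e^{-t}dt .
\]
So \eqref{pointwise} gives $|f(x)|\lesssim\log L+1/\delta$. This is $\lesssim\Phi(L,\delta)$, because $\delta\ge1/(8L)$.
\end{proof}

We return to polynomials and show that the estimate is optimal in the whole range.

\begin{theorem}\label{main}
Let $0<p\le\infty$ and $b\ge1$. There is $L_0=L_0(p,b)$ such that, for $0<\delta\le1/4$ and all integers $N>n$ with $L=N/(N-n)\ge L_0$,
\[
\sup_{Z\in\CC(N,b,\delta)}K_p(Z,n)\simeq\Phi(L,\delta).
\]
The constants depend only on $p$ and $b$.
\end{theorem}

\begin{proof}
We start with the upper bound. The set $\Lambda=\{x:e^{2\pi ix/N}\in Z\}$ is $\delta$-separated and satisfies \eqref{count}. For $q\in\PP_n$ and small $\tau>0$, apply Theorem~\ref{line}, with $2L$ in place of $L$, to
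\[
f(x)=q(e^{2\pi ix/N})\,e^{-\pi inx/N}\,\omega(\tau x).
\]
Multiply by $\tau^{1/p}$ and let $\tau\to0$. By periodicity the two norms tend to $\|\omega\|_pN^{-1/p}$ times the corresponding norms of $q(e^{2\pi ix/N})$ over one period. Hence $K_p(Z,n)\lesssim\Phi(2L,\delta)\lesssim\Phi(L,\delta)$.

For the lower bound let $P=\lceil L\rceil$, $m=P-2$ and $d=N-n$. Then $md\le n$ and $N\le Pd\le2N$. If $Z_0\in\CC(P,b,2\delta)$, the set $Z=\{z:z^d\in Z_0\}$ belongs to $\CC(N,b,\delta)$. Composition with $z^d$ shows that $K_p(Z,n)\gtrsim K_p(Z_0,m)$. So it is enough, given $\delta\le1/2$, to find $Z_0\in\CC(P,b,\delta)$ with $K_p(Z_0,m)\gtrsim\Phi(L,\delta)$.

The term $\log L$ matters only when $b=1$ and $p=\infty$. The Lebesgue constant of the $P$-th roots of unity is of order $\log P$. So some polynomial of degree at most $P-1$ is bounded by $1$ on these points and has norm $\gtrsim\log P$. Its coefficient of $z^{P-1}$ has modulus at most $1$ and may be dropped. This gives the lower bound $\log L$.

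To obtain the term $QD$, let $M$ be an even integer with $\log m\le M\le m/16$, and let $s=2/M$. If $b>1$ we take $M\simeq\log m$. Put $\delta'=\delta$ if $b\notin\Z$, and $\delta'=\max(\delta,s)$ if $b\in\Z$. We shall construct $Z_0$ with
\begin{equation}\label{goal}
K_p(Z_0,m)\gtrsim Q(m)\frac{s^\alpha}{\delta^{B-1}\delta'} .
\end{equation}
This suffices. Indeed, for $b=1$ the parameter $s$ covers $[1/L,1/\log L]$ up to constant factors. For integers $b\ge2$ the maximum that defines $D$ is attained at $s=1/\log L$.

\smallskip
\emph{The construction.}
Choose integers $k_1<\cdots<k_M$ in $[m/4,3m/4]$, at least $m/(4M)$ apart and symmetric about $m/2$. The $m$-periodic function
\[
G(t)=\frac1M\sum_{j=1}^M\cot\frac{\pi(t-k_j)}m
\]
has $M$ zeros $h_j$ in each period. They interlace with the poles, and one of them is $0$. Comparing zeros, poles and limits at $i\infty$, we see that
\[
|G(t)|=\prod_j\frac{|\sin(\pi(t-h_j)/m)|}{|\sin(\pi(t-k_j)/m)|}.
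\]
We have $|G(t)|\lesssim|t|/m$ for $|t|\le m/8$. For $|t-k_j|\le cm/M^2$ the $j$-th cotangent dominates, and $|G(t)|\simeq m/(M|t-k_j|)$. When $b>1$, the zeros are therefore at distance $\gtrsim m/\log^2m$ from the poles.

We define a periodic set $\Lambda$ through its gaps. It consists of an increasing sequence $(x_i)$ with $x_0=0$, and of $M$ extra points in each period. All gaps equal $1$, with the following exceptions, where indices are taken modulo $m$.
\begin{itemize}
\item If $b>1$, then $x_i-x_{i-1}=b$ for $i=\lceil h_j\rceil$.
\item At $x_{k_j}$ there begins a group of gaps: one of length $\delta'$, then $B-1$ of length $\delta$, then $2B+2$ equal ones (only one if $b=1$). The last length is chosen so that the sum of $1-\text{gap}$ over the group is $b-s$. The point reached after the first $B$ gaps is the extra point $\xi_j$.
\end{itemize}
The equal gaps must supply the amount $b-B-s+\delta'+(B-1)\delta$, which is nonnegative for large $L$. Their length lies in $[1/2,1]$. So $\Lambda$ is $\delta$-separated.

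Each long gap increases $x_i-i$ by $a$, and each group changes it by $s-a$. Thus $x_{i+m}=x_i+m+Ms=x_i+P$, and a period contains $m+M\ge P$ points of $\Lambda$. Between two long gaps there is a whole group, and $b-s\ge a$. So any $l$ consecutive gaps add up to at most $l+a$, which is \eqref{count}. Hence $Z_0=\{e^{2\pi i\lambda/P}:\lambda\in\Lambda\}$ belongs to $\CC(P,b,\delta)$.

\smallskip
\emph{The test polynomial.}
Put $\gamma_i=mx_i/P=i+d_i$. The sequence $d_i$ is bounded and $m$-periodic. The function $S$ of Lemma~\ref{product} is a constant multiple of $\prod_{i=1}^m\sin(\pi(z-\gamma_i)/m)$, because the two have the same logarithmic derivative. So $|S(mx/P)|=|q(e^{2\pi ix/P})|$ for some $q\in\PP_m$. This polynomial vanishes at all points of $Z_0$ except the $M$ extra ones.

Let $\chi$ be an $m$-periodic sawtooth with jump $1$ at $0$ and slope $-1/m$. By construction,
\[
\frac Pm\,d_i=\text{const}+\sum_j\bigl((s-a)\chi(i-k_j)+a\chi(i-h_j)\bigr),
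\]
apart from errors $O(a+s)$ at a bounded number of indices near each $k_j$, and $O(a)$ near each $h_j$. Up to an additive constant, $U(k)$ is the sum of $d_i\frac\pi m\cot\frac{\pi(i-k)}m$ over the residues $i\not\equiv k$ modulo $m$. Write $\langle t\rangle=\max(|2\sin(\pi t/m)|,1/m)$. Then
\[
\sum_{i\not\equiv k}\chi(i-h)\,\frac\pi m\cot\frac{\pi(i-k)}m=-\log\langle k-h\rangle+O\Bigl(\frac1{m\langle k-h\rangle}\Bigr).
\]
Indeed, subtract $\chi(k-h)$ from $\chi(i-h)$, which does not change the sum, and compare with the integral. The integrand has variation $O(1/|k-h|)$ if $1\le|k-h|\le m/2$. If $|k-h|<1$, the sum is $\log m+O(1)$.

All these errors add up to $O(1)$ in $U$. Those of size $s$ contribute $O(s\log m)$. Those of size $a$ occur only for $b>1$, and then they are attached to $O(\log m)$ points that are $\gtrsim m/\log^2m$ apart. The factor $P/m$ changes $U$ by $O(m^{-1}\log m)$. Consequently, for a normalizing factor $C_*>0$,
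\[
C_*e^{U(k)}\simeq\prod_j\langle k-k_j\rangle^{a-s}\langle k-h_j\rangle^{-a}.
\]

For $k=k_j+1$ we have $|G(k)|^{-a}\lesssim(M/m)^a$ and
\[
\prod_{l}\langle k-k_l\rangle^{-s}\lesssim m^s\prod_{l=1}^M(CM/l)^{2s}\lesssim1 .
\]
The point $\xi_j$ is within $O(\delta)$ of $B-1$ of the $x_i$, and within $O(\delta')$ of another one. By \eqref{S},
\[
C_*|S(m\xi_j/P)|\lesssim\delta^{B-1}\delta'(M/m)^a .
\]
For $1\le k\le m/8$, on the other hand, $C_*e^{U(k)}\gtrsim(m/k)^a$ and $\gamma_{k+1}-\gamma_k\simeq1$. So $C_*|S|\gtrsim(m/k)^a$ on the middle third of $[\gamma_k,\gamma_{k+1}]$. The $L^p$ norm of $C_*S$ over a period is thus $\gtrsim m^{-a}Q(m)$, while the $\ell^p$ norm of its samples is $\lesssim\delta^{B-1}\delta'M^\alpha m^{-a}$. This proves \eqref{goal}.
\end{proof}

In the definition of $D^-$ the points are counted in arcs of a single length. For that hypothesis the size of the window does not affect the order of the constant. The proof uses an averaging of the nodes in the manner of Avdonin \cite{Av}.

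\begin{corollary}\label{window}
Fix $0<p\le\infty$, $0<\delta\le1/4$ and a positive integer $R$. For $N\ge R$, consider the sets $Z$ with separation at least $2\pi\delta/N$ that have at least $R$ points in every half-open arc of length $2\pi R/N$. For large $L$, the supremum of $K_p(Z,n)$ over these sets is comparable to
\[
(L/\log L)^{1/p}\quad(p<\infty),\qquad\log L\quad(p=\infty).
\]
The constants depend only on $p$, $\delta$ and $R$.
\end{corollary}

\begin{proof}
The class contains $\CC(N,1,\delta)$, which gives the lower bound. As before, it is enough to prove the upper bound on the line. There $(\lambda_j)$ is $\delta$-separated, $\lambda_{j+R}-\lambda_j\le R$, and $f$ is as in Theorem~\ref{line}.

The points $\lambda_j'=R^{-2}\sum_{0\le k,l<R}\lambda_{j+k-l}$ form a sequence $\Lambda'$ with gaps in $[\delta,1]$. Since the average is symmetric, the partial sums of $\lambda_j'-\lambda_j$ are bounded. Summation by parts shows that $\Theta(z)=\prod_j(z-\lambda_j')/(z-\lambda_j)$ converges and that
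\[
|\Theta(z)|\simeq\frac{\min(1,\operatorname{dist}(z,\Lambda'))}{\min(1,\operatorname{dist}(z,\Lambda))}.
\]
In particular its residue $r_\lambda$ at $\lambda\in\Lambda$ is $O(\operatorname{dist}(\lambda,\Lambda'))$. The function
\[
g(z)=f(z)\Theta(z)-\sum_{\lambda\in\Lambda}f(\lambda)\,r_\lambda\frac{\omega(z-\lambda)}{z-\lambda}
\]
is entire, has type at most $\pi(1-1/L)$ and belongs to $L^p(\R+i)$. The rapid decay of $\omega$ gives $\|g\|_{\ell^p(\Lambda')}\lesssim\|f\|_{\ell^p(\Lambda)}$ and
\[
\|f\|_{L^p(\R+i)}\lesssim\|g\|_{L^p(\R+i)}+\|f\|_{\ell^p(\Lambda)} .
\]
It remains to apply Theorem~\ref{line}, with $b=1$, to $g$ and $\Lambda'$.
\end{proof}

\section{The critical density}

For sampling sequences in the Paley-Wiener space with $p=2$, Landau \cite{La} proved that an interval of length $R$ can fall short of the critical count by at most $O(\log R)$ points. Ortega-Cerd\`a and Seip \cite{OSe} showed that the logarithm cannot be removed. We find how its coefficient depends on the M-Z constant, for every $1<p<\infty$. For $p=2$ the factor $2/\pi^2$ below is the one suggested by the eigenvalue asymptotics of Landau and Widom \cite{LW}. Our comparison set is a polynomial version of the Hermite-Biehler zero sets used in \cite{OSe}.

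\begin{theorem}\label{converse}
Let $1<p<\infty$ and $0<\delta\le1/4$. There is $C=C(p,\delta)\ge1$, and for each $K\ge1$ there is $C'=C'(p,\delta,K)$, such that the following holds whenever $2\le R\le n/2$.

If $Z$ has separation at least $2\pi\delta/n$ and $K_p(Z,n)\le K$, then every arc of length $2\pi R/n$ contains at least
\[
R-\frac2{\pi^2}\log(CK)\log R-C'
\]
points of $Z$. Conversely, if $K\ge C$, there is such a set $Z$ with at most
\[
R-\frac2{\pi^2}\log(K/C)\log R+C'
\]
points in some arc of that length.
\end{theorem}

\begin{proof}
Let $m=n+1$, and let $H\ge1$ be a number to be chosen in terms of $p$, $\delta$ and $K$. We may assume that $R$ is large in terms of $H$. Otherwise the first claim is trivial, and the $m$-th roots of unity give the second. In this proof the constants in $\lesssim$ and $\simeq$ depend only on $p$ and $\delta$.

Let $I$ be an arc of length $2\pi(R+O_H(1))/m$, going from $\zeta_1$ to $\zeta_2$. Let $F_0$ be the outer function with modulus $1$ on $I$ and $1/H$ elsewhere. Up to an additive constant,
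\begin{equation}\label{arg}
\arg F_0(z)=\frac{\log H}\pi\log\Bigl|\frac{z-\zeta_1}{z-\zeta_2}\Bigr| .
\end{equation}
Put $F(z)=F_0((1-Y/m)z)$, where $Y$ is a large absolute multiple of $H$. Then $|F'|\le m/Y$. Convolution with a Jackson kernel gives $E\in\PP_m$ with $|E-F|\lesssim1/Y$ and $|E'|\le m/Y$ in the closed disk. Since $|F|\ge1/H$, we may assume that $|E/F-1|\le1/2$ and $|E'/E|\le m/10$ there.

Let $S(z)=z^m\overline{E(1/\bar z)}-E(z)$. For $z=e^{2\pi ix/m}$,
\[
|S(z)|=2|E(z)|\,|\sin\pi\varphi(x)|,\qquad\varphi(x)=x-\frac1\pi\arg E(z),\qquad|\varphi'-1|\le\frac15 .
\]
Since $\varphi(x+m)=\varphi(x)+m$, the zero set $\Sigma$ of $S$ consists of $m$ points of $\T$. They are at least $\frac56\cdot\frac{2\pi}m$ apart, and $|S'|\simeq m|E|$ on $\Sigma$. By \eqref{arg},
\begin{equation}\label{deficit}
\#(\Sigma\cap I)=R-\frac2{\pi^2}\log H\log R+O_H(1).
\end{equation}

The elements of $\PP_n$ are exactly the functions
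\[
q(z)=S(z)\sum_{\zeta\in\Sigma}\frac{c_\zeta}{m(z-\zeta)},
\]
and $|q(\zeta)|\simeq|c_\zeta E(\zeta)|$. For $z\in\T$, the term of $q(z)/E(z)$ with $\zeta$ nearest to $z$ is $O(|c_\zeta|)$. The other terms form a bounded multiple of a discrete Hilbert transform. By M.~Riesz's theorem, for every set $X\subset\T$ with separation at least $2\pi\delta/n$,
\begin{equation}\label{riesz}
\sum_{z\in X}|q(z)/E(z)|^p\lesssim\sum_{\zeta\in\Sigma}|c_\zeta|^p .
\end{equation}
Average \eqref{riesz} over the rotations of the $m$-th roots of unity and use $1/H\lesssim|E|\lesssim1$. We find that $K_p(\Sigma,n)\lesssim H$. With $H=K/C$ and \eqref{deficit}, this proves the second claim.

For the first claim let $I''$ be the given arc. Choose concentric arcs $I'\subset I\subset I''$, each obtained from the next by removing a length $Y'/m$ at both ends. If $Y'$ is large in terms of $H$, the Poisson formula gives $|E|\simeq1$ on $I'$ and $|E|\simeq1/H$ outside $I''$.

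Suppose that $\#(Z\cap I'')<\#(\Sigma\cap I')$. Then there is a nonzero vector $(c_\zeta)$, supported in $\Sigma\cap I'$, for which $q$ vanishes on $Z\cap I''$. By \eqref{riesz} and the Plancherel-P\'olya inequality for the separated set $\Sigma$ (see \cite{OS}),
\[
H^p\sum_{z\in Z}|q(z)|^p\lesssim\sum_{\zeta}|c_\zeta|^p\simeq\sum_{\zeta\in\Sigma}|q(\zeta)|^p\lesssim n\|q\|_{L^p(\T)}^p\le K^p\sum_{z\in Z}|q(z)|^p .
\]
This is impossible if $H=CK$ with $C$ large. Hence $\#(Z\cap I'')\ge\#(\Sigma\cap I')$, and \eqref{deficit} finishes the proof.
\end{proof}

Theorems~\ref{main} and~\ref{converse} are extremal results for classes of sets. They do not decide whether an individual family with $D^-=1/2\pi$ is M-Z. Theorem~\ref{main} with $N=n+1$ and $b=1$ shows how delicate that question is: a separated family whose gaps never exceed those of the roots of unity of order $n+1$ can have $K_p(\ZZ(n),n)\simeq(n/\log n)^{1/p}$ for $p<\infty$, and this is the fastest possible growth.

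\end{document}
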